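\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\Dx}{\Delta x}
\newcommand{\uDx}{u_{\Dx}}
\newcommand{\Pt}{\Pi_T}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{maincorollary*}{Main Corollary}
\numberwithin{equation}{section}

\title[A short proof of the error estimate]{A short proof of the optimal
error estimate for finite difference approximations to degenerate
convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

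\begin{abstract}
  We give a short proof of an $L^1$ error estimate for semi-discrete
  monotone difference schemes for strongly degenerate
  convection-diffusion equations on the line. It contains the
  $\mathcal{O}(\Dx^{1/11})$ estimate of Karlsen, Koley and Risebro, and
  under the same assumptions it yields the optimal rate
  $\mathcal{O}(\Dx^{1/2})$. The proof interpolates the diffusion
  function of the numerical solution, instead of the solution itself.
  This leaves only two error terms to estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the accuracy of difference approximations to the
initial value problem
\begin{equation}\label{eq:main}
  \begin{cases}
    u_t+f(u)_x=A(u)_{xx}, & (x,t)\in\Pt=\R\times(0,T),\\
    u(x,0)=u_0(x), & x\in\R.
  \end{cases}
\end{equation}
The function $A$ is nondecreasing and may be constant on intervals, as
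it is in models of sedimentation and of flow in porous media. Shocks
can then form, and one works with entropy solutions. These go back to
Kru\v{z}kov \cite{Kruzkov} for $A=0$ and to Vol'pert and Hudjaev
\cite{VH} for general $A$. Their uniqueness is due to Carrillo
\cite{Carrillo}; see also \cite{KR}.

Monotone schemes converge to the entropy solution \cite{EK1,EGHM}. For
$A=0$, Kuznetsov \cite{Kuznetsov} showed that the $L^1$ error is
$\mathcal{O}(\Dx^{1/2})$, and this is sharp \cite{Sabac}. The exponent
$1/2$ also holds for the viscous approximation of \eqref{eq:main}
\cite{EK2}. For difference schemes and general $A$, the first rate was
the exponent $1/11$ of Karlsen, Koley and Risebro \cite{KKR}. It was
raised to $1/7$ by Storr{\o}sten \cite{St} and to $1/3$ by Karlsen,
Risebro and Storr{\o}sten \cite{KRS1}. The last is the best result we
know of; see \cite{KRS2} for a kinetic approach and for several
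dimensions. In \cite{KKR,KRS1,KRS2} a discrete parabolic dissipation is
matched against the continuous one. Since difference quotients obey no
chain rule, this produces a long list of error terms.

We avoid the matching. If $A(u_0)_x$ has bounded variation, as is
needed in \cite{KKR,KRS1}, we prove that
\[
  \norm{\uDx(\cdot,t)-u(\cdot,t)}_{L^1(\R)}\le C\Dx^{1/2}.
\]
For arbitrary $u_0\in L^1\cap BV$ the same proof gives the exponent
$1/3$. The idea is to extend the grid values to the function $v$ for
which $A(v)$ is piecewise linear. In one dimension, $v$ satisfies the
weak form of \eqref{eq:main} for \emph{every} test function, with no
error in the diffusion term. There are just two defects: the convective
flux has a small residual of known sign, and the time derivative is
integrated by a quadrature rule. Averaging the exact solution over
shifts in space controls the first, and averaging over shifts in time
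controls the second.

The tools are classical. Averaging over shifts is the doubling of
variables of \cite{Kruzkov,Kuznetsov}; for parabolic equations,
doubling in time alone was used by Otto \cite{Otto}. Testing with a
smoothed sign of $A(v)-A(u)$ follows \cite{Carrillo,KKR}, and the
benefit of removing the smoothing at fixed $\Dx$ was observed in
\cite{KRS1}. The sign of the residual is Osher's E-flux property
\cite{Osher}. Piecewise linear approximation of $A(u)$ is familiar from
finite elements with mass lumping \cite{NV}. What we add is the way
these are combined in Section~\ref{sec:proof}. The only results on
\eqref{eq:main} that we quote are uniqueness, and classical solvability
in the uniformly parabolic case.

Section~\ref{sec:prelim} contains the definitions, the standard a
priori bounds with their proofs, and the main theorem. The theorem is
proved in Section~\ref{sec:proof}, and Section~\ref{sec:test} shows by
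an example that the rate cannot be improved.

\section{Preliminaries}\label{sec:prelim}

We assume throughout that $f$ and $A$ are locally Lipschitz, that $A$
is nondecreasing, and that $u_0\in L^1(\R)\cap BV(\R)$. We write
$\norm{\cdot}$ for the norm of $L^1(\R)$, $u(t)$ for $u(\cdot,t)$, and
\[
  V=\abs{u_0}_{BV},\qquad K=\norm{u_0}_{L^\infty}.
\]

\begin{definition}
  A function $u\in L^\infty(\Pt)\cap C([0,T];L^1(\R))$ is an entropy
  solution of \eqref{eq:main} if $u(0)=u_0$, $A(u)_x\in L^2(\Pt)$, and
  for all $c\in\R$,
  \begin{equation}\label{eq:entropy}
    \abs{u-c}_t+\bigl(\sgn(u-c)(f(u)-f(c))\bigr)_x
    \le\abs{A(u)-A(c)}_{xx}\quad\text{in }\mathcal{D}'(\Pt).
  \end{equation}
\end{definition}

Here $\sgn(0)=0$. This definition selects the vanishing viscosity
limit, which is the solution considered in \cite{KKR}. We call the data
\emph{regular} if $f$ and $A$ are smooth and Lipschitz, $\inf A'>0$,
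and $u_0\in C_c^\infty(\R)$.

\begin{theorem}\label{thm:known}
  \textup{(a)} Problem \eqref{eq:main} has at most one entropy solution
  \cite{Carrillo,KR}.

  \textup{(b)} For regular data it has a smooth solution for all
  $t\ge0$, with $\abs{u}\le K$ and with every derivative bounded on
  each $\Pt$ \cite[Chapter V]{LSU}.
\end{theorem}

In case (b), $u$ and its derivatives decay exponentially as
$\abs{x}\to\infty$, locally uniformly in $t$. For $u$ this follows by
comparison with $Ce^{Ct\pm x}$, and for the derivatives by
interpolation. Hence, writing $J[u]=f(u)-A(u)_x$ for the total flux,
\begin{equation}\label{eq:weak}
  \int u_t\test\,dx=\int J[u]\,\test_x\,dx
  \qquad\text{for all }\test\in W^{1,1}(\R).
\end{equation}

We turn to the scheme. Let $0<\Dx\le1$, $x_j=j\Dx$, and
$D^\pm a_j=\pm(a_{j\pm1}-a_j)/\Dx$. Let $F(a,b)$ be a monotone
numerical flux: it is locally Lipschitz, nondecreasing in $a$,
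nonincreasing in $b$, and $F(a,a)=f(a)$. An example is the
Engquist--Osher flux used in \cite{KKR},
\[
  F(a,b)=f(0)+\int_0^a\max(f',0)\,d\xi+\int_0^b\min(f',0)\,d\xi .
\]
For $j\in\Z$ and a parameter $\eta\ge0$, consider
\begin{equation}\label{eq:scheme}
  \begin{cases}
    \dot u_j+D^-F(u_j,u_{j+1})=D^-D^+\bigl(A(u_j)+\eta u_j\bigr), & t>0,\\[2pt]
    u_j(0)=\frac1{\Dx}\int_{x_j-\Dx/2}^{x_j+\Dx/2}u_0\,dx,
  \end{cases}
\end{equation}
and let $\uDx(t)$ be the piecewise linear function with
$\uDx(x_j,t)=u_j(t)$. The usual scheme has $\eta=0$. We allow an
artificial viscosity because the proof in \cite{KKR} uses one, with
$\eta=\Dx^{2/11}$.

All the solutions constructed below take values in $[-K,K]$. After
truncating the arguments of $f$, $A$ and $F$ to this interval, we may
therefore assume that these functions are globally Lipschitz. Let $M$
be a Lipschitz constant for $f$, and for $F$ in each variable.

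\begin{lemma}\label{lem:scheme}
  The scheme has a unique solution in $C^1([0,\infty);\ell^1)$. It
  satisfies $\abs{u_j}\le K$ and $\sum_j\abs{u_{j+1}-u_j}\le V$.
\end{lemma}

\begin{proof}
  The scheme is an ordinary differential equation in $\ell^1$ with a
  Lipschitz right-hand side. By the monotonicity of $F$ and $A$, the
  difference $d_j$ of two solutions satisfies
  \[
    \dot d_j=\alpha_{j-1}d_{j-1}-(\alpha_j+\beta_j)d_j+\beta_{j+1}d_{j+1}
  \]
  with bounded $\alpha_j(t),\beta_j(t)\ge0$. The positive parts $d_j^+$
  satisfy the same relation with $\le$ for a.e.\ $t$, so $\sum_jd_j^+$
  does not increase. Apply this to $d_j=\pm u_j-K$ and to
  $d_j=\pm(u_{j+1}-u_j)$, whose positive parts are summable. Both
  bounds hold at $t=0$, and hence for all $t$.
\end{proof}

The next lemma is the usual computation behind the $L^1$ contraction
property. Set $S_\eps(z)=\tanh(z/\eps)$.

\begin{lemma}\label{lem:kato}
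  Let the data be regular and let $v,w\in W^{1,1}(\R)$ be Lipschitz.
  Put $z=A(v)-A(w)$ and $\test^\eps=S_\eps(z)\in W^{1,1}(\R)$. Then
  \[
    \int\bigl(J[v]-J[w]\bigr)\test^\eps_x\,dx\le
    e_\eps:=\Lip(f\circ A^{-1})\int\abs{z}S_\eps'(z)\abs{z_x}\,dx .
  \]
  Moreover $e_\eps\le\Lip(f\circ A^{-1})\norm{z_x}$. As $\eps\to0$, we
  have $e_\eps\to0$, and $\test^\eps\to\sgn(v-w)$ at every point.
\end{lemma}

\begin{proof}
  The integrand on the left is $(f(v)-f(w)-z_x)S_\eps'(z)z_x$. Discard
  the term $-S_\eps'(z)z_x^2\le0$ to get the inequality. The factor
  $\abs{z}S_\eps'(z)$ is at most $1$ and tends to zero everywhere, so
  dominated convergence applies. Finally, $\sgn z=\sgn(v-w)$.
\end{proof}

Continuity in time is measured by
\[
  \kappa(\delta)=\delta^{-2}
  \norm{A(u_0(\cdot+\delta))-2A(u_0)+A(u_0(\cdot-\delta))},\qquad\delta>0.
\]
Applying $\norm{g(\cdot+\delta)-g}\le\delta\abs{g}_{BV}$ to $g=A(u_0)$
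and to $g=A(u_0)_x$, we see that
\begin{equation}\label{eq:kappa}
  \kappa(\delta)\le\frac{2\Lip(A)V}{\delta}
  \qquad\text{and}\qquad
  \kappa(\delta)\le\abs{A(u_0)_x}_{BV}.
\end{equation}

\begin{lemma}\label{lem:exact}
  For regular data, and all $t,s\ge0$ and $\delta>0$,
  \[
    \norm{u_x(t)}\le V,\qquad
    \norm{u(t+s)-u(t)}\le2V\delta+s\bigl(MV+\kappa(\delta)\bigr).
  \]
\end{lemma}

\begin{proof}
  The translate $w(x,t)=u(x+y,t+s)$ also satisfies \eqref{eq:weak}. So
  Lemma~\ref{lem:kato} gives
  $\frac{d}{dt}\norm{u-w}=\int\sgn(u-w)(u_t-w_t)\,dx\le0$ for a.e.\
  $t$. Taking $s=0$ proves the first bound. Taking $y=0$ reduces the
  second to the case $t=0$.

  Let $g$ be the function for which $A(g)$ is the piecewise linear
  interpolant of $A(u_0)$ on the grid $\xi+\delta\Z$. Since $g$ is
  monotone between nodes, $\abs{g}_{BV}\le V$ and
  $\norm{g-u_0}\le V\delta$. By \eqref{eq:weak} and
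  Lemma~\ref{lem:kato} for the pair $(g,u)$,
  \[
    \frac{d}{dt}\norm{g-u}=-\lim_{\eps\to0}\int J[u]\test^\eps_x\,dx
    \le\limsup_{\eps\to0}\abs{\int J[g]\test^\eps_x\,dx}
    \le\abs{J[g]}_{BV}.
  \]
  Hence $\norm{u(s)-u_0}\le2V\delta+s(MV+\abs{A(g)_x}_{BV})$. The jumps
  of $A(g)_x$ are second differences of $A(u_0)$ divided by $\delta$,
  so the mean of $\abs{A(g)_x}_{BV}$ over $\xi\in(0,\delta)$ is
  $\kappa(\delta)$.
\end{proof}

We can now state the result.

\begin{maintheorem*}
  Let $u$ be the entropy solution of \eqref{eq:main}, and let $\uDx$ be
  given by \eqref{eq:scheme}. For $0\le t\le T$,
  \begin{equation}\label{eq:third}
    \norm{\uDx(t)-u(t)}_{L^1(\R)}\le C\bigl(\Dx^{1/3}+\eta^{1/2}\bigr),
  \end{equation}
  where $C$ depends only on $T$, $V$, $M$ and $\Lip(A)$. If
  $A(u_0)_x\in BV(\R)$, then
  \begin{equation}\label{eq:half}
    \norm{\uDx(t)-u(t)}_{L^1(\R)}\le C(\Dx+\eta)^{1/2},
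  \end{equation}
  where $C$ depends only on $T$, $V$, $M$ and $\abs{A(u_0)_x}_{BV}$.
\end{maintheorem*}

In particular, for every $\eta\in[0,\Dx^{2/11}]$ the error on the whole
line is at most $C\Dx^{1/11}$. This contains the main theorem of
\cite{KKR}, which bounds the error on a finite interval, whether its
scheme is read with or without the artificial viscosity. The hypotheses
on $u_0$ in \cite{KKR} enter through Lemma~2.1 there: $u_0$ and
$f(u_0)-A(u_0)_x$ must have bounded variation. For such data
\eqref{eq:half} applies. It also gives at once the estimate of
\cite{KKR} for linear diffusion.

\begin{maincorollary*}
  Let $A(u)=\mu u$ with $0\le\mu\le1$, let $u_0'\in BV(\R)$, and take
  $\eta=0$. Then $\norm{\uDx(t)-u(t)}_{L^1(\R)}\le C\Dx^{1/2}$ for
  $0\le t\le T$, with $C$ independent of $\mu$ and $\Dx$.
\end{maincorollary*}

\section{Proof of the main theorem}\label{sec:proof}

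We shall prove that for all $r,r_0,\delta>0$ and $0\le\tau\le T$,
\begin{multline}\label{eq:estimate}
  \norm{\uDx(\tau)-u(\tau)}\le
  2\tau V\Bigl(\frac{M\Dx+\eta}{r}+\frac{2\Dx}{r_0}\Bigr)\\
  +2V\bigl(4\Dx+r+2\delta+Mr_0\bigr)+2r_0\kappa(\delta).
\end{multline}
The theorem follows from this and \eqref{eq:kappa}. Indeed, take
$r=(\Dx+\eta)^{1/2}$. Then $\delta=\Dx^{1/3}$, $r_0=\Dx^{2/3}$ gives
\eqref{eq:third}, and $\delta=r_0=\Dx^{1/2}$ gives \eqref{eq:half}.

In the first three steps the data are regular.

\subsection*{Step 1: The scheme in weak form}
Define $v(x,t)$ by
\[
  A(v)=A(u_j)+(x-x_j)D^+A(u_j)\qquad\text{for }x\in[x_j,x_{j+1}].
\]
On this interval $v$ runs monotonically from $u_j$ to $u_{j+1}$. So
$v(t)$ is a Lipschitz function in $W^{1,1}(\R)$, and by
Lemma~\ref{lem:scheme},
\begin{equation}\label{eq:v}
  \norm{v_x}\le V,\qquad\norm{v-\uDx}\le V\Dx .
\end{equation}
Define the residual
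\[
  R=F(u_j,u_{j+1})-f(v)-\eta D^+u_j\qquad\text{for }x\in(x_j,x_{j+1}).
\]
Since $f(v)=F(v,v)$ and $v$ lies between $u_j$ and $u_{j+1}$, the
monotonicity of $F$ gives $R\,(u_{j+1}-u_j)\le0$. Its Lipschitz
continuity gives $\abs{R}\le(M+\eta/\Dx)\abs{u_{j+1}-u_j}$. Thus
\begin{equation}\label{eq:R}
  R\,A(v)_x\le0,\qquad\norm{R}\le(M\Dx+\eta)V .
\end{equation}
On $(x_j,x_{j+1})$ the function $J[v]+R$ equals the constant
$G_j=F(u_j,u_{j+1})-D^+(A(u_j)+\eta u_j)$, and the scheme reads
$\dot u_j=-D^-G_j$. Summation by parts gives, for every
$\test\in W^{1,1}(\R)$,
\begin{equation}\label{eq:weakscheme}
  \Dx\sum_j\dot u_j\test(x_j)
  =\sum_jG_j\bigl(\test(x_{j+1})-\test(x_j)\bigr)
  =\int\bigl(J[v]+R\bigr)\test_x\,dx .
\end{equation}

\subsection*{Step 2: Averaging over shifts in space}
For $y\in[0,r]$ and $s\in[0,r_0]$, let
\[
  w=u(x+y,t+s),\qquad z=A(v)-A(w),\qquad\test^\eps=S_\eps(z).
\]
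Subtract \eqref{eq:weak} for $w$ from \eqref{eq:weakscheme}, with
$\test=\test^\eps$. By Lemma~\ref{lem:kato},
\begin{equation}\label{eq:difference}
  \Dx\sum_j\dot u_j\test^\eps(x_j)-\int w_t\test^\eps\,dx
  \le e_\eps+\int R\,\test^\eps_x\,dx .
\end{equation}
Since $w_x=w_y$, we have
$\test^\eps_x=S_\eps'(z)A(v)_x+\test^\eps_y$, and so
$R\,\test^\eps_x\le R\,\test^\eps_y$ by \eqref{eq:R}. As $R$ does not
depend on $y$ and $\abs{\test^\eps}\le1$,
\[
  \int_0^r\!\!\int R\,\test^\eps_x\,dx\,dy
  \le\int R\,\bigl[\test^\eps\bigr]_{y=0}^{y=r}\,dx\le2\norm{R}.
\]
Integrate \eqref{eq:difference} in $y$ and let $\eps\to0$, using
dominated convergence. With $\sigma=\sgn(v-w)$, we obtain for all $t$
and $s$
\begin{equation}\label{eq:key}
  \frac1r\int_0^r\Bigl(\Dx\sum_j\sigma(x_j)\dot u_j
  -\int\sigma w_t\,dx\Bigr)dy\le\frac{2(M\Dx+\eta)V}{r}.
\end{equation}

\subsection*{Step 3: Averaging over shifts in time}
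Consider the distance from $v$ to $w$ and its Riemann sum, as functions
of $(t,y,s)$:
\[
  P=\int\abs{v-w}\,dx,\qquad Q=\Dx\sum_j\abs{u_j-w(x_j)} .
\]
By \eqref{eq:v} and Lemma~\ref{lem:exact}, the variation of $\abs{v-w}$
in $x$ is at most $2V$. Hence
\begin{equation}\label{eq:PQ}
  \abs{P-Q}\le2V\Dx .
\end{equation}
The function $P$ is locally Lipschitz in $s$, and $Q$ is locally
Lipschitz in $(t,s)$. Since $w_s=w_t$, while $v$ and $u_j$ do not
depend on $s$, almost everywhere
\[
  \Dx\sum_j\sigma(x_j)\dot u_j=Q_t-Q_s,\qquad-\int\sigma w_t\,dx=P_s .
\]
So the integrand in \eqref{eq:key} is $Q_t+(P-Q)_s$. By \eqref{eq:PQ},
the mean of $(P-Q)_s$ over $s\in(0,r_0)$ is at most $4V\Dx/r_0$ in
absolute value. Let $\overline Q(t)$ be the mean of $Q$ over
$(y,s)\in(0,r)\times(0,r_0)$. Averaging \eqref{eq:key} in $s$ and
integrating in $t$, we get
\begin{equation}\label{eq:Qbar}
  \overline Q(\tau)-\overline Q(0)\le
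  2\tau V\Bigl(\frac{M\Dx+\eta}{r}+\frac{2\Dx}{r_0}\Bigr).
\end{equation}

It remains to compare $\overline Q$ with the error
$E(t)=\norm{\uDx(t)-u(t)}$. By \eqref{eq:PQ}, \eqref{eq:v} and
Lemma~\ref{lem:exact},
\begin{align*}
  \abs{Q-E}&\le\abs{Q-P}+\norm{v-\uDx}+\norm{w-u}\\
  &\le V(3\Dx+r+2\delta+Mr_0)+r_0\kappa(\delta),
\end{align*}
and the same bound holds for $|\overline Q-E|$. Also $E(0)\le2V\Dx$,
because on $[x_j,x_{j+1}]$ the initial error is at most the variation
of $u_0$ on $(x_j-\Dx/2,\,x_{j+1}+\Dx/2)$. Inserting these bounds in
\eqref{eq:Qbar} proves \eqref{eq:estimate} for regular data.

\subsection*{Step 4: General data}
Estimate \eqref{eq:estimate} does not involve $\inf A'$, so it extends
by the usual approximation, with $\Dx$ and $\eta$ fixed. Let
$\omega_n\ge0$ be standard mollifiers, and set
\begin{gather*}
  f^n=\omega_n*f,\qquad A^n(a)=(\omega_n*A)(a)+a/n,\qquad
  u_0^n=\omega_n*(u_0\mathbf{1}_{(-n,n)}),\\
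  F^n(a,b)=\int F(a-\xi,b-\xi)\,\omega_n(\xi)\,d\xi .
\end{gather*}
These data are regular, $F^n$ is a monotone flux for $f^n$, and $K$,
$V$, $M$ do not increase. We have $u_0^n\to u_0$ in $L^1(\R)$, and by
dominated convergence $A^n(u_0^n)-A^n(0)\to A(u_0)-A(0)$ in $L^1(\R)$.
Hence $\kappa^n(\delta)\to\kappa(\delta)$.

The right-hand sides of the schemes are uniformly Lipschitz on
$\ell^\infty$ and converge uniformly on bounded sets. The initial
values converge in $\ell^\infty$. By Gronwall's inequality,
$\uDx^n\to\uDx$ uniformly on $\R\times[0,T]$.

By Lemma~\ref{lem:exact} with $\delta=\sqrt s$ and \eqref{eq:kappa},
the smooth solutions $u^n$ satisfy $\abs{u^n(t)}_{BV}\le V$ and
$\norm{u^n(t+s)-u^n(t)}\le C\sqrt s$ for $s\le T$, uniformly in $n$. So
a subsequence converges in $C([0,T];L^1_{\mathrm{loc}}(\R))$. The limit
is bounded by $K$, equals $u_0$ at $t=0$, and lies in
$C([0,T];L^1(\R))$ by Fatou's lemma. Smooth solutions satisfy
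\eqref{eq:entropy}, and this inequality passes to the limit. Taking
$\test=u^n$ in \eqref{eq:weak} gives
$\iint_{\Pt}(A^n)'(u^n)(u^n_x)^2\le\frac12\norm{u_0}_{L^2}^2$, so
$A^n(u^n)_x$ is bounded in $L^2(\Pt)$. The limit is therefore an
entropy solution, and it equals $u$ by Theorem~\ref{thm:known}(a).

Letting $n\to\infty$ in \eqref{eq:estimate}, with Fatou's lemma on the
left, completes the proof. \qed

\section{A test example}\label{sec:test}

We check the sharpness of \eqref{eq:half} on the classical example of
linear transport. Take $f(u)=u$, $A=0$, $u_0=\mathbf{1}_{(0,1)}$, and
the Engquist--Osher flux, which here is $F(a,b)=a$. The scheme is
linear, and $\uDx$ satisfies it at every $x$. Taking Fourier
transforms, $\hat g(\xi)=\int ge^{-i\xi x}\,dx$, we find
\[
  \abs{\hat u_{\Dx}(\xi,t)}=
  \exp\Bigl(-t(\Dx+2\eta)\frac{1-\cos(\xi\Dx)}{\Dx^2}\Bigr)
  \abs{\hat u_{\Dx}(\xi,0)} .
\]
Suppose $\lambda=(\Dx+\eta)^{1/2}\le1/(2\pi)$, and let
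$\xi\in[1/\lambda,2/\lambda]$ be an odd multiple of $\pi$. Then
$\xi\Dx\le1$, so $1-\cos(\xi\Dx)\ge(\xi\Dx)^2/4$ and the exponential is
at most $e^{-t/4}$. Moreover $\abs{\hat u(\xi,t)}=2/\xi\ge\lambda$, and
$\abs{\hat u_{\Dx}(\xi,0)}\le2/\xi+4\Dx$ because $E(0)\le4\Dx$.
Therefore
\[
  \norm{\uDx(t)-u(t)}\ge\abs{\hat u(\xi,t)}-\abs{\hat u_{\Dx}(\xi,t)}
  \ge(1-e^{-t/4})\lambda-4\lambda^2 .
\]
For fixed $t>0$ and small $\lambda$, the error is thus exactly of order
$(\Dx+\eta)^{1/2}$. So the exponent $1/2$ is optimal for $\eta=0$, and
the exponent $1/11$ is optimal for $\eta=\Dx^{2/11}$.

\end{document}
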